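# Energy Scaling Laws for Random Fusion Networks: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anandkumar, Yukich, Tong and Swami showed that lossless data fusion in a random sensor network needs bounded energy per node when the dependency graph is a $k$-nearest neighbor graph or a disc graph. Their proof quotes the law of large numbers for stabilizing functionals, whose application to the minimum spanning tree rests on uniqueness of infinite percolation clusters. A short, self-contained proof is given here. A counting argument shows that all but $n/m$ edges of the tree can be recognized by exploring clusters of at most $m$ points. These edges, and both dependency graphs, are then handled by one calculation. The scaling constants are unchanged, and convergence holds almost surely as well as in $L^2$.

**Index Terms.** Data fusion, minimum spanning tree, Euclidean random graphs, law of large numbers.

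## I. Introduction

Suppose that $n$ randomly placed sensors must enable a fusion center to decide between two hypotheses as accurately as if it held every measurement. Sending one number over distance $r$ costs energy $r^\nu$, where $\nu$ is the path-loss exponent. The question is how much energy each sensor must spend as the network grows at fixed density.

### A. Scalable data fusion

A fusion policy is scalable if its energy per node has a finite limit. Anandkumar, Yukich, Tong and Swami [1] studied a policy called Data Fusion for Markov Random Fields (DFMRF). They bounded its energy by two sums of $\nu$-th powers of edge lengths, one over the dependency graph of the measurements and one over the minimum spanning tree (MST). Their main result [1, Thm. 5] is that this bound, divided by $n$, converges in $L^2$ to an explicit Poisson expectation. The bounds on the optimal policy [1, Thm. 6] follow from it.

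The hard term is the MST. Whether two nearby sensors are joined can depend on sensors arbitrarily far away.

### B. Summary of results and contributions

We reprove the main result as Theorem 4. The proof covers every $\nu\ge0$, every $k$, every disc radius, and every measurable placement density bounded away from zero and infinity on a convex region. It has two ingredients.

1. The tree is approximated by a subforest $T_m$, whose edges are decided by nearby points. The approximation is deterministic and misses at most $n/m$ edges (Theorem 1).
2. For graphs whose edges are decided by nearby points, the law of large numbers follows from dominated convergence and a fourth-moment bound (Theorem 2).

On the Poisson process, $T_m$ increases to the minimal spanning forest by definition, so monotone convergence identifies the constant.

We use no percolation theory, stabilization radii, coupling, subadditivity or degree bounds. Beyond basic measure theory, we quote only Kruskal's description of the MST, the Lebesgue differentiation theorem and the Mecke formula. Section III-A also makes explicit an accounting convention that the energy bound of [1] needs.

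### C. Prior and related work

The proof in [1] invokes Penrose and Yukich [2], who derive a general weak law by coupling binomial and Poisson processes. To apply it to the MST they show that the tree stabilizes, using simultaneous uniqueness of infinite clusters [3] and blocking sets [4]. They verify their moment condition with a degree bound and an edge-length estimate from [5]. Theorems 1 and 2 replace this entire chain.

Subadditive methods give almost sure limits for power-weighted trees [5], [6], but do not identify the constant as a Poisson expectation. The more recent theory of [7] treats weights that grow more slowly than $r^2$ in the plane, which excludes the range $2\le\nu\le6$ of [1].

The closest work in spirit is that of Aldous and Steele [8], [9, Thm. 5.4]. They prove local weak convergence of the MST by showing that the limiting forest has mean degree two. Theorem 1 is a finite, quantitative counterpart of that argument. It holds for each configuration, so it transfers almost sure and $L^2$ convergence directly.

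The observation that large clusters are few is also well known. It underlies the fragment method for distributed MST construction [10] and the sublinear MST estimator of [11]. Cluster counts were used in [12] to evaluate the MST constant. In Appendix A, Poisson approximation at Lebesgue points and the use of martingale differences are standard; see [2], [13]. Appendix B uses the mean-degree comparison of [8], [14]. Our contribution is the short route through these ideas, and we do not claim the limits themselves as new.

## II. System Model

### A. Sensor locations

Let $Q\subset\mathbb R^2$ be a compact convex set of area one and diameter $D$, for example the unit square. Let $\tau$ be a probability density that vanishes outside $Q$ and satisfies $0<\tau_-\le\tau\le\tau_+<\infty$ on $Q$. Fix $\lambda>0$, let $X_1,X_2,\dots$ be i.i.d. with density $\tau$, and put
$$
s=\sqrt{n/\lambda},\qquad V_i=sX_i,\qquad \mathbf V_n=\{V_1,\dots,V_n\}.
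$$
The fusion center is $V_1$. We write $\mathcal P_a$ for the homogeneous Poisson process of intensity $a$, and $B(x,r)$ for a closed disc. Almost surely, pairwise distances are distinct in each $\mathbf V_n$ and in $\mathcal P_a\cup\{0\}$.

### B. Dependency graphs and spanning trees

A graph $G$ is a measurable rule, commuting with translations, that assigns undirected edges to each locally finite set $\mathcal X\subset\mathbb R^2$.

Given distinct $x,y\in\mathcal X$, put $r=|x-y|$ and let $O_{xy}$ be the open disc with diameter $xy$. Link all pairs of points of $\mathcal X$ at distance strictly less than $r$, and let $K_x,K_y$ be the resulting connected clusters of $x$ and $y$. Both clusters depend on the pair through $r$. The pair $(x,y)$ is an edge of

- the *disc graph* of radius $\delta$, if $r\le\delta$;
- the *$k$-nearest neighbor graph* ($k$-NNG), if at least one endpoint has fewer than $k$ other points at distance less than $r$;
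- the *Gabriel graph* $\mathrm{GG}$, if $O_{xy}\cap\mathcal X=\emptyset$;
- the graph $\mathrm{MST}$, if $K_x\ne K_y$ and $\min(|K_x|,|K_y|)<\infty$.

On a finite set with distinct distances, the last rule is Kruskal's description of the minimum spanning tree. This tree minimizes $\sum|e|^\nu$ for every $\nu\ge0$. On an infinite set, the rule defines the minimal spanning forest. Some authors omit the finiteness condition, and Appendix B shows that this changes none of our constants.

For $\nu\ge0$, define
$$
\bar{\mathcal E}_n(\nu;G)=\frac1n\sum_{e\in G(\mathbf V_n)}|e|^\nu,
\qquad
\zeta_a(\nu;G)=\frac12\,\mathbb E\sum_{y:\,(0,y)\in G(\mathcal P_a\cup\{0\})}|y|^\nu,
$$
$$
\mu(\nu;G)=\int_Q\zeta_{\lambda\tau(x)}(\nu;G)\,\tau(x)\,dx .
$$
Write $\zeta=\zeta_1$. The MST and the $k$-NNG commute with dilations, and $\mathcal P_a$ has the law of $a^{-1/2}\mathcal P_1$. For these two graphs, therefore,
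$$
\mu(\nu;G)=\lambda^{-\nu/2}\zeta(\nu;G)\int_Q\tau(x)^{1-\nu/2}dx. \tag{1}
$$

### C. Inference, communication and energy

We use the model of [1]. The measurements form a Markov random field (MRF) under each hypothesis. The log-likelihood ratio is a sum $\sum_c\phi_c(\mathbf y_c)$ over the maximal cliques $c$ of a dependency graph $\mathcal G(\mathbf V_n)$. A policy is *lossless* if it delivers this sum to the fusion center. The model is nondegenerate, in that information from every sensor must reach the center.

The energy of a policy $\pi$ is the sum of $|e|^\nu$ over its transmissions, and $\bar{\mathcal E}_n(\pi)$ is this energy divided by $n$. An optimal lossless policy is denoted by $\pi^*$.

Transmissions use the links of a network graph, which contains the MST directed towards $V_1$. For each ordered pair of neighbors in $\mathcal G(\mathbf V_n)$, divide the energy of the cheapest path in the network graph by that of the cheapest path in the complete graph. Let $u_n$ be the largest such ratio, or zero if there are no neighbors. The local spanner assumption of [1] is that, for some constant $u$,
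$$
\limsup_{n\to\infty}u_n\le u\quad\text{a.s.} \tag{2}
$$

## III. Deterministic Bounds on Fusion Energy

### A. Lower and upper bounds for lossless fusion

DFMRF selects a processor in each maximal clique. The other members forward their measurements to it along cheapest paths, and it evaluates $\phi_c$. The values are then summed along the directed MST, with one transmission per tree edge.

The analysis in [1] leaves the processors arbitrary and charges each dependency edge at most once. These two choices can conflict when cliques overlap. Take collinear points $0,1,10,11$, the disc graph of radius $10.5$, the complete network graph and $\nu=2$. Give the cliques $\{0,1,10\}$ and $\{1,10,11\}$ the processors $10$ and $1$. Forwarding then costs $326$, whereas $\sum_e|e|^2=283$.

We therefore make the accounting of [1] explicit: *a measurement is forwarded to any given processor only once, and no two sensors forward to each other.* The second requirement holds, for example, if each processor is the member of least index in its clique. If it is dropped, each edge is charged at most twice, and our bounds for DFMRF hold with $2u$ in place of $u$. The conclusions about $\pi^*$ do not depend on this convention.

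**Lemma 1 (Energy bounds).**
$$
\bar{\mathcal E}_n(\nu;\mathrm{MST})\le\bar{\mathcal E}_n(\pi^*)\le\bar{\mathcal E}_n(\mathrm{DFMRF})
\le u_n\bar{\mathcal E}_n(\nu;\mathcal G)+\bar{\mathcal E}_n(\nu;\mathrm{MST}).
$$

*Proof:* The links of a lossless policy connect all the sensors, so they contain a spanning tree. This gives the first inequality. The second holds because DFMRF is lossless. For the third, each dependency edge $e$ causes at most one forwarding, which costs at most $u_n|e|^\nu$, and aggregation uses each MST edge once. ∎

### B. Local graphs

**Definition 1 (Local graph).** A graph $G$ is *local* if there are constants $M\ge1$, $k\ge1$ and $\delta\ge0$ such that, for every $\mathcal X$ and all distinct $x,y\in\mathcal X$:

- **(L1)** $(x,y)\in G(\mathcal X)$ if and only if $(x,y)\in G\big(\mathcal X\cap B(x,M|x-y|)\big)$;
- **(L2)** if $(x,y)\in G(\mathcal X)$ and $|x-y|>\delta$, then $O_{xy}$ contains fewer than $k$ points of $\mathcal X$.

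The MST fails (L1). To repair this, we replace "finite" by "at most $m$" in its definition. For an integer $m\ge1$, let
$$
(x,y)\in T_m\iff K_x\ne K_y\ \text{ and }\ \min(|K_x|,|K_y|)\le m .
$$

**Lemma 2 (Locality).** The disc graph, the $k$-NNG, the Gabriel graph and each $T_m$ are local. On every locally finite set,
$$
T_1\subset T_2\subset\cdots,\qquad \bigcup_mT_m=\mathrm{MST}\subset\mathrm{GG}. \tag{3}
$$

*Proof:* Put $r=|x-y|$. A point of $O_{xy}$ is at distance less than $r$ from both $x$ and $y$. This gives (L2) for the $k$-NNG. It also gives $\mathrm{MST}\subset\mathrm{GG}$, since such a point forces $K_x=K_y$. The rest of (3) holds by definition. So $\mathrm{GG}$ and $T_m$ satisfy (L2) with $k=1$. For the disc graph, (L2) is vacuous.

The first three graphs satisfy (L1) with $M=2$. For $T_m$, delete all points outside $B(x,(m+1)r)$, and let $v\in\{x,y\}$. No point of $B(v,mr)$ is deleted. If $|K_v|\le m$, then $K_v\subset B(v,mr)$, so $K_v$ is unchanged. If $|K_v|>m$, then $K_v$ has a connected subset of $m+1$ points containing $v$. This subset lies in $B(v,mr)$, so the cluster still has more than $m$ points. Thus (L1) holds with $M=m+1$. ∎

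### C. A local approximation of the spanning tree

**Theorem 1 (Approximation of the MST).** For any $n$ locations with distinct pairwise distances, any $m\ge1$ and any $\nu\ge0$,
$$
0\le\bar{\mathcal E}_n(\nu;\mathrm{MST})-\bar{\mathcal E}_n(\nu;T_m)\le\frac{1+\bar{\mathcal E}_n(2\nu;\mathrm{GG})}{\sqrt m}. \tag{4}
$$

*Proof:* We claim that $T_m$ misses at most $n/m$ edges of the MST. If $T_m$ is connected, it misses none. Otherwise, let $S$ be any component of $T_m$, and let $(x,y)$ be the closest pair with $x\in S$ and $y\notin S$. No shorter link leaves $S$, so $K_x\subset S$ and $K_x\neq K_y$. Since $(x,y)\notin T_m$, we have $|S|\ge|K_x|>m$.

Thus $T_m$ has fewer than $n/m$ components. Deleting $j$ edges from a tree leaves $j+1$ components, which proves the claim.

Now sum the inequality $|e|^\nu\le\sqrt m+|e|^{2\nu}/\sqrt m$ over the missing edges. They all belong to $\mathrm{GG}$ by (3), and (4) follows. ∎

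The energy of the tree is thus trapped between quantities that involve only local graphs.

## IV. Energy Scaling Laws

### A. Scaling for local graphs

**Theorem 2 (Law of large numbers).** If $G$ is local and $\nu\ge0$, then $\mu(\nu;G)<\infty$ and
$$
\bar{\mathcal E}_n(\nu;G)\to\mu(\nu;G)\quad\text{a.s. and in }L^2.
$$

*Proof:* See Appendix A. ∎

### B. Scaling for optimal fusion: independent case

For independent measurements $\mathcal G$ has no edges, and Lemma 1 shows that aggregation along the MST is optimal.

**Theorem 3 (Scaling of the MST).** For every $\nu\ge0$, almost surely and in $L^2$,
$$
\bar{\mathcal E}_n(\nu;\mathrm{MST})\to\lambda^{-\nu/2}\zeta(\nu;\mathrm{MST})\int_Q\tau(x)^{1-\nu/2}dx<\infty .
$$

*Proof:* By (1), the right side is $\mu:=\mu(\nu;\mathrm{MST})$. Put $\mu_m=\mu(\nu;T_m)$. By (3) and monotone convergence, $\mu_m\uparrow\mu\le\mu(\nu;\mathrm{GG})<\infty$. By (4),
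$$
|\bar{\mathcal E}_n(\nu;\mathrm{MST})-\mu|\le|\bar{\mathcal E}_n(\nu;T_m)-\mu_m|+(\mu-\mu_m)+\frac{1+\bar{\mathcal E}_n(2\nu;\mathrm{GG})}{\sqrt m}.
$$
Apply Theorem 2 to $T_m$ and to $\mathrm{GG}$. The upper limit of the left side is almost surely at most
$$
(\mu-\mu_m)+\frac{1+\mu(2\nu;\mathrm{GG})}{\sqrt m},
$$
and so is the upper limit of its $L^2$ norm. Let $m\to\infty$. ∎

### C. Scaling for optimal fusion: MRF case

We can now prove the main result of [1].

**Theorem 4 (Scaling of DFMRF).** Let $\mathcal G$ be a $k$-NNG or a disc graph, and assume (2). Then, almost surely,
$$
\begin{aligned}
\limsup_{n\to\infty}\bar{\mathcal E}_n(\mathrm{DFMRF})
&\le\lim_{n\to\infty}\big(u\,\bar{\mathcal E}_n(\nu;\mathcal G)+\bar{\mathcal E}_n(\nu;\mathrm{MST})\big)\\
&=\frac u2\int_Q\mathbb E\Big[\sum_{y:\,(0,y)\in\mathcal G(\mathcal P_{\lambda\tau(x)}\cup\{0\})}|y|^\nu\Big]\tau(x)\,dx\\
&\quad+\lambda^{-\nu/2}\zeta(\nu;\mathrm{MST})\int_Q\tau(x)^{1-\nu/2}dx .
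\end{aligned}
$$
The limit on the right is finite and also holds in $L^2$.

*Proof:* By Lemma 2, $\mathcal G$ is local, so Theorems 2 and 3 give the limit in both senses. Since $\bar{\mathcal E}_n(\nu;\mathcal G)$ has a finite almost sure limit, the inequality follows from Lemma 1 and (2). ∎

**Corollary 1 (Optimal policy and approximation ratio).** Under the same assumptions, almost surely,
$$
\mu(\nu;\mathrm{MST})\le\liminf_n\bar{\mathcal E}_n(\pi^*)\le\limsup_n\bar{\mathcal E}_n(\pi^*)\le u\,\mu(\nu;\mathcal G)+\mu(\nu;\mathrm{MST}),
$$
$$
\limsup_n\frac{\bar{\mathcal E}_n(\mathrm{DFMRF})}{\bar{\mathcal E}_n(\pi^*)}\le1+u\,\frac{\mu(\nu;\mathcal G)}{\mu(\nu;\mathrm{MST})}.
$$

*Proof:* Combine Lemma 1 with Theorems 3 and 4. The denominator is positive because the forest joins the origin to its nearest neighbor. ∎

For the $k$-NNG, (1) turns the last bound into $1+u\,\zeta(\nu;k\text{-NNG})/\zeta(\nu;\mathrm{MST})$, the constant of [1, Cor. 1].

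## V. Conclusion

The scaling law for lossless fusion can be proved without determining how far the dependence in the MST extends. The only tree edges that resist a local test join two large clusters, and there are few such edges in any configuration. The proof uses nothing about the dependency graph except (L1) and (L2), so Theorem 4 holds for every local dependency graph.

## Appendix

### A. Proof of Theorem 2

We use two textbook facts.

- *Lebesgue differentiation* [15, Thm. 7.7]. For almost every $x$, we have $\rho^{-2}\int_{B(x,\rho)}|\tau(y)-\tau(x)|\,dy\to0$ as $\rho\downarrow0$. Such an $x$ is called a Lebesgue point.
- *The Mecke formula* [16, Thms. 4.1 and 4.4]. For measurable $h\ge0$,
$$
\mathbb E\sum_{\substack{x_1,\dots,x_j\in\mathcal P_a\\ \text{distinct}}}h(x_1,\dots,x_j,\mathcal P_a)=a^j\!\int\mathbb E\,h(x_1,\dots,x_j,\mathcal P_a\cup\{x_1,\dots,x_j\})\,dx_1\cdots dx_j .
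$$

Take $n\ge6$. The positive constants $C$ and $\beta$ depend only on $G,\nu,\lambda,\tau,Q$, and $C$ may change from line to line.

**Step 1: long edges are rare.** Fix $v,w\in sQ$ at distance $r>0$. Let $\mathbf W$ consist of $N\ge n/2$ independent points with the law of $V_1$. We show that
$$
\mathbb P\big[(v,w)\in G(\mathbf W\cup\{v,w\})\big]\le Ce^{-\beta r^2}. \tag{5}
$$
Shrink $sQ$ towards the midpoint of $v$ and $w$ by the factor $r/(2sD)\le\frac12$. The image has area $r^2/(4D^2)$. It lies in the closure of $O_{vw}$ and, by convexity, in $sQ$. So each point of $\mathbf W$ falls in $O_{vw}$ with probability $q\ge\lambda\tau_-r^2/(4D^2n)$. The number $Z$ of such points satisfies
$$
\mathbb P[Z<k]\le2^k\,\mathbb E\,2^{-Z}=2^k(1-q/2)^N\le2^ke^{-nq/4}.
$$
By (L2), this proves (5) for $r>\delta$. Enlarging $C$ covers $r\le\delta$.

**Step 2: the mean.** Put
$$
p_n(x,z)=\mathbb P\big[(0,z)\in G(\{0,z,V_3-sx,\dots,V_n-sx\})\big],
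$$
$$
p(a,z)=\mathbb P\big[(0,z)\in G(\mathcal P_a\cup\{0,z\})\big].
$$
All $\binom n2$ pairs contribute equally to the mean. Conditioning on $V_1=sx$ and $V_2=sx+z$ gives
$$
\mathbb E\,\bar{\mathcal E}_n(\nu;G)=\frac{n-1}{2n}\int_Q\tau(x)\int_{\mathbb R^2}|z|^\nu\,\lambda\tau(x+z/s)\,p_n(x,z)\,dz\,dx. \tag{6}
$$

Fix a Lebesgue point $x\in Q$, and write $a=\lambda\tau(x)$ and $a_n(w)=\lambda\tau(x+w/s)$. Then $a_n\to a$ in $L^1$ on bounded sets. Fix $z\ne0$ and let $B=B(0,M|z|)$, with area $|B|$. Let $g_j(w_1,\dots,w_j)$ be the indicator that $(0,z)\in G(\{0,z,w_1,\dots,w_j\})$.

Each $V_i-sx$ has density $a_n/n$, and by (L1) only the points in $B$ matter. Hence
$$
p_n(x,z)=\sum_{j=0}^{n-2}\binom{n-2}{j}n^{-j}\Big(1-\frac1n\int_Ba_n\Big)^{n-2-j}\int_{B^j}g_j\prod_{i=1}^ja_n(w_i)\,dw .
$$
The $j$-th term is at most $(\lambda\tau_+|B|)^j/j!$ and tends to $e^{-a|B|}\frac{a^j}{j!}\int_{B^j}g_j$. By (L1) again, these limits sum to $p(a,z)$. Thus $p_n(x,z)\to p(a,z)$.

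The inner integrand of (6) therefore converges to $|z|^\nu a\,p(a,z)$, in measure on bounded sets. It vanishes unless $sx+z\in sQ$, so (5) bounds it by $C|z|^\nu e^{-\beta|z|^2}$, uniformly in $n$ and $x$. By dominated convergence and the Mecke formula, the inner integral tends to
$$
a\int|z|^\nu p(a,z)\,dz=2\zeta_a(\nu;G).
$$
The inner integrals are uniformly bounded, so integrating over $x$ gives
$$
\mathbb E\,\bar{\mathcal E}_n(\nu;G)\to\mu(\nu;G)<\infty. \tag{7}
$$

**Step 3: the effect of one sensor.** Put $\ell=\log n$ and
$$
F_n=\sum_{e\in G(\mathbf V_n)}|e|^\nu,\qquad\Delta_i=F_n-\sum_{e\in G(\mathbf V_n\setminus\{V_i\})}|e|^\nu .
$$
Suppose that neither graph has an edge longer than $\ell$, and that $B(V_i,M\ell)$ contains at most $\ell^3$ sensors. An edge lying in just one of the graphs has both endpoints in this disc. This is clear if $V_i$ is an endpoint, and otherwise follows from (L1) applied at each endpoint. So $|\Delta_i|\le\ell^{6+\nu}$.

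By (5) and a union bound, the first supposition fails with probability at most $Cn^2e^{-\beta\ell^2}$. The number $Z'$ of sensors in the disc satisfies $\mathbb E\,2^{Z'}\le2(1+C\ell^2/n)^n$. So the second fails with probability at most $2^{1-\ell^3}e^{C\ell^2}$. Both bounds decay faster than every power of $n$, while always $|\Delta_i|\le n^2(sD)^\nu$. Hence
$$
\|\Delta_i\|_4\le C\ell^{6+\nu}. \tag{8}
$$

**Step 4: fluctuations.** Let $R_i=\mathbb E[F_n\mid X_1,\dots,X_i]-\mathbb EF_n$ and $d_i=R_i-R_{i-1}$, with $R_0=0$. Since $F_n-\Delta_i$ does not involve $X_i$,
$$
d_i=\mathbb E[\Delta_i\mid X_1,\dots,X_i]-\mathbb E[\Delta_i\mid X_1,\dots,X_{i-1}],
$$
so $\|d_i\|_4\le2\|\Delta_i\|_4$. For real $R$ and $d$,
$$
(R+d)^4\le R^4+4R^3d+8R^2d^2+3d^4,
$$
because the difference of the two sides is $2d^2(R-d)^2$. Now $\mathbb E[R_{i-1}^3d_i]=0$, so the Cauchy–Schwarz inequality gives
$$
\|R_i\|_4^2\le\|R_{i-1}\|_4^2+4\|d_i\|_4^2.
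$$
Summing over $i$ and using (8), we obtain
$$
\mathbb E\Big(\frac{F_n-\mathbb EF_n}{n}\Big)^4\le\frac{C(\log n)^{24+4\nu}}{n^2}.
$$
The right side is summable in $n$. Thus $(F_n-\mathbb EF_n)/n\to0$ almost surely and in $L^4$, hence also in $L^2$. Together with (7), this proves the theorem. ∎

### B. The two definitions of the spanning forest

Let $\mathrm{MST}'\supset\mathrm{MST}$ be the graph defined by the condition $K_x\ne K_y$ alone, as in the preprint version of [2]. The two graphs agree on finite sets. The next lemma is not used above. It shows that $\zeta(\nu;\mathrm{MST})$ may be read with either definition.

**Lemma 3 (Equality of the constants).** Almost surely, $\mathrm{MST}'$ and $\mathrm{MST}$ have the same edges at the origin of $\mathcal P_1\cup\{0\}$.

*Proof:* A tree on $n$ points has $n-1$ edges, so Theorem 3 with $\nu=0$ gives $\zeta(0;\mathrm{MST})=1$. By the inclusion of the graphs, it suffices to show that $\zeta(0;\mathrm{MST}')\le1$.

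The graph $\mathrm{MST}'(\mathcal P_1)$ has no cycle, since the endpoints of the longest edge of a cycle are connected by shorter links. So a square $S$ contains at most as many of its edges as points. Let $p'(z)$ be the probability that $(0,z)\in\mathrm{MST}'(\mathcal P_1\cup\{0,z\})$. The Mecke formula with $j=2$ gives
$$
\frac12\int p'(z)\,|S\cap(S-z)|\,dz\le|S|.
$$
Divide by the area $|S|$ and let the square grow. Monotone convergence and the Mecke formula with $j=1$ yield $\zeta(0;\mathrm{MST}')=\frac12\int p'(z)\,dz\le1$. ∎
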